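\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt, topsep=2pt}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\mc}{\mathrm{mc}}
\newcommand{\cS}{\mathcal{S}}

\title{Large monochromatic components in expansive hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gy\'arf\'as determined how large a monochromatic component must appear when the complete $k$-uniform hypergraph is colored with $k$ or $k+1$ colors. Bal and DeBiasio proved that his bounds persist, up to an error linear in $\alpha$, in every $k$-uniform hypergraph which has an edge across any $k$ disjoint sets of more than $\alpha$ vertices. We give a short proof of their theorem. In every case our constants are at least as good as theirs, and for $k+1$ colors we obtain the optimal coefficient of $\alpha$.

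The idea is to merge small components in a supposed counterexample until only two or four remain in each color. The same idea extends the theorem to any number of colors, which answers a question of Bal and DeBiasio.
\end{abstract}

\section{Introduction}

Let $G$ be a $k$-uniform hypergraph on $n$ vertices, where always $n\geq k\geq 2$. Given a coloring of its edges, a \emph{monochromatic component} is a connected component of the spanning subhypergraph formed by the edges of one color. We write $\mc_r(G)$ for the minimum, over all $r$-colorings, of the order of a largest monochromatic component. For the complete hypergraph $K_n^k$ the following is classical.

\begin{theorem}[Gy\'arf\'as \cite{Gy}]\label{thm:Gy}
Let $n\geq r\geq 2$. Then $\mc_r(K_n^2)\geq \frac{n}{r-1}$ and $\mc_r(K_n^r)=n$. If $r\geq 4$, then $\mc_r(K_n^{r-1})\geq \frac{r-1}{r}n$.
\end{theorem}

These bounds have been extended to many other hosts. Guggiari and Scott \cite{GS} and Rahimi \cite{R} found the minimum degree needed for graphs with three colors. Random graphs were treated by Bal and DeBiasio \cite{BD1} and by Dudek and Pra{\l}at \cite{DP}, and random hypergraphs by Bennett, DeBiasio, Dudek, and English \cite{BDDE}, in each case by sparse regularity. Liu and Yang \cite{LY} recently determined the order of the error term for random graphs with two or three colors. DeBiasio and Tait \cite{DT} studied Steiner triple systems. Our subject is a deterministic theorem of Bal and DeBiasio \cite{BD}, which assumes only that the host has no large hole.

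\subsection{Monochromatic components and partite holes}

The \emph{$k$-partite hole number} $\alpha_k(G)$ is the largest $a$ for which there are $k$ disjoint sets of $a$ vertices such that no edge meets all of them. The main theorem of \cite{BD} bounds $\mc_r(G)$ from below in terms of $\alpha_k(G)$ when $r\in\{k,k+1\}$. It is stated there in four cases, as Theorems 1.3(i)(a), 1.4(i), 1.5(i), and 1.6(i).\footnote{We use the numbering of the arXiv preprint. Those theorems also record upper bounds, which come from short explicit constructions \cite[Section 3]{BD} and which we do not revisit.} We prove all four, in the following form.

\begin{theorem}\label{thm:22}
If $G$ is a graph on $n$ vertices with $\alpha_2(G)<n/6$, then $\mc_2(G)\geq n-2\alpha_2(G)$.
\end{theorem}

\begin{theorem}\label{thm:32}
If $G$ is a graph on $n$ vertices with $\alpha_2(G)\leq n/2304$, then $\mc_3(G)\geq \frac n2-\frac23\alpha_2(G)$.
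\end{theorem}

\begin{theorem}\label{thm:rr}
Let $r\geq 3$. If $G$ is an $r$-uniform hypergraph on $n$ vertices with $\alpha_r(G)<n/2^r$, then $\mc_r(G)\geq n-(r-1)\alpha_r(G)$.
\end{theorem}

\begin{theorem}\label{thm:rr-1}
Let $r\geq 4$. If $G$ is an $(r-1)$-uniform hypergraph on $n$ vertices with $\alpha_{r-1}(G)\leq n/(r2^{r-1})$, then $\mc_r(G)\geq \frac{r-1}{r}n-\frac{r-1}{2}\alpha_{r-1}(G)$.
\end{theorem}

The table compares the constants with those of \cite{BD}. The coefficients $\frac23$ and $\frac{r-1}{2}$ are best possible.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{bound on $\alpha_k(G)/n$} & \multicolumn{2}{c}{coefficient of $\alpha_k(G)$}\\
 & \cite{BD} & here & \cite{BD} & here\\ \hline
$r=k=2$ & $1/6$ & $1/6$ & $2$ & $2$\\
$r=3$, $k=2$ & $1/19683$ & $1/2304$ & $2$ & $2/3$\\
$r=k\geq 3$ & $3^{-r(r+3)/2}$ & $2^{-r}$ & $r-1$ & $r-1$\\
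$r=k+1\geq 4$ & $3^{-r(r+3)/2}$ & $2^{1-r}/r$ & $\binom r2$ & $(r-1)/2$
\end{tabular}
\end{center}

Much of the work in \cite{BD} goes into finding more than $\alpha_k(G)$ vertices which share a component in every color. This takes an iterated splitting argument, followed by an extremal choice and a case analysis \cite[Lemmas 4.5--4.9]{BD}. We instead merge components until each color has two or four, after which such sets exist by pigeonhole. Merging also removes the long final analysis of the case $r=k+1\geq 4$ \cite[Proposition 4.16]{BD}: the sets in question are now indexed by binary words at pairwise distance at most two, and such words are easy to describe.

Merging components is not itself new. Guggiari and Scott \cite[Sections 2 and 3]{GS} used it, and indexed vertices by their components, to reduce their minimum degree problem to finitely many linear programs. From \cite{BD} we keep the dual formulation and the idea of examining the complements of the components through a large set. In particular, Lemma \ref{lem:overlap} is a common form of their Claims 4.15 and 4.17, and the cyclic choice of sets in the proof of Theorem \ref{dual:rr} is from their Proposition 4.14. Everything needed for the four theorems is proved below.

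\subsection{More colors and corollaries}

Bal and DeBiasio asked for a bound of the same kind for all $r$ and $k$, and for the optimal constants \cite[Problem 1.2]{BD}. Merging gives such a bound in one paragraph.

\begin{theorem}\label{thm:all}
Let $r,k\geq 2$. If $G$ is a $k$-uniform hypergraph on $n$ vertices with $\alpha_k(G)\leq n/(k(3r)^{r+1})$, then $\mc_r(G)\geq \mc_r(K_n^k)-(3r)^r\alpha_k(G)$.
\end{theorem}

The following consequence, in its dual form, proves \cite[Conjecture 4.12]{BD}. It also implies \cite[Proposition 1.7]{BD}.

\begin{corollary}
If $G$ is a graph on $n\geq r\geq 2$ vertices, then $\mc_r(G)\geq \frac{n}{r-1}-2(3r)^{r+1}\alpha_2(G)$.
\end{corollary}

\begin{proof}
Either the right side is negative, or Theorems \ref{thm:all} and \ref{thm:Gy} apply.
\end{proof}

\subsection{Outline of paper}

Section \ref{sec:duality} restates the problem in terms of partitions, and Section \ref{sec:main} proves Theorems \ref{thm:22}--\ref{thm:all}. The examples in Section \ref{sec:examples} concern sharpness and are not used in the proofs.

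\section{Duality}\label{sec:duality}

An \emph{$r$-system} $\cS$ is a list of $r$ partitions of a set $V$ of $n\geq 1$ points. The parts of the $i$th partition, which may be empty, are the \emph{classes of color $i$}, and $\Delta(\cS)$ is the largest size of a class. For an integer $a\geq 0$, we call $\cS$ \emph{$(k,a)$-intersecting} if, given at most $k$ disjoint subsets of $V$ with more than $a$ points each, some class meets all of them. Reading classes as vertices and points as edges gives the $r$-partite multi-hypergraph of \cite{BD}, with maximum degree $\Delta(\cS)$.

\begin{observation}\label{obs:dual}
Let $G$ be an $r$-colored $k$-uniform hypergraph on $n$ vertices and let $a=\alpha_k(G)$. If $n\geq k(a+1)$, then the monochromatic components form a $(k,a)$-intersecting $r$-system.
\end{observation}

\begin{proof}
Shrink the given sets to size $a+1$, and add further disjoint sets of this size until there are $k$. Some edge meets all of them, and hence so does its component.
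\end{proof}

The condition $n\geq k(a+1)$ holds in Theorems \ref{thm:22}--\ref{thm:all}, since in each of them $n\geq k$ and $n\geq 2ka$.

Suppose that each color has $q$ classes, labeled $0,\dots,q-1$. The \emph{cell} of a word $x\in\{0,\dots,q-1\}^r$ consists of the points which, for every $i$, lie in class $x_i$ of color $i$. We identify cells with their words, and write $e_i$ for the word with $1$ in coordinate $i$ and $0$ elsewhere. A cell is \emph{heavy} if it has more than $a$ points, and \emph{light} otherwise. In a $(k,a)$-intersecting system,
\begin{equation}\label{eq:agree}
\text{any $k$ or fewer heavy cells agree in some coordinate.}
\end{equation}

\section{Examples}\label{sec:examples}

Given a $(k,a)$-intersecting $r$-system $\cS$, the $k$-sets contained in a class form a hypergraph $G$ with $\alpha_k(G)\leq a$ and $\mc_r(G)\leq\Delta(\cS)$. So it suffices to construct systems with $a\geq 1$ and $a/n$ arbitrarily small. In this section $b$ is any sufficiently large integer, unlisted cells are empty, and $F_i$ is class $1$ of color $i$.

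The first two examples show that the coefficients in Theorems \ref{thm:32} and \ref{thm:rr-1} are optimal.

\begin{example}
Let $a=3t$. Put $b$ points in each of the four big cells $000,011,101,110$, and $t$ points in each of the twelve small cells of $\{0,1,2\}^3$ which have exactly one $2$. This system is $(2,a)$-intersecting and has $\Delta=\frac n2-\frac23a$.
\end{example}

\begin{proof}
We have $n=4b+12t$ and $\Delta=2b+4t$. Call two words opposite if they agree nowhere. Suppose that $|X|,|Y|>3t$ and no class meets both sets, so that every cell meeting $X$ is opposite to every cell meeting $Y$. The cells opposite to a big cell hold only $3t$ points. Hence $X$ and $Y$ avoid the big cells, and each meets at least four small cells. Say $X$ meets $200$. The small cells opposite to $200$ are $012,021,112,121$, so $Y$ meets all four. But only $200$ is opposite to all four, a contradiction.
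\end{proof}

\begin{example}
Let $r\geq 4$. Put $b$ points in each cell $e_i$, and $a$ points in each cell $e_i+e_j$ with $i<j$. This system is $(r-1,a)$-intersecting and has $\Delta=\frac{r-1}{r}n-\frac{r-1}{2}a$.
\end{example}

\begin{proof}
We have $|F_i|=b+(r-1)a=\frac nr+\frac{r-1}{2}a$ and $\Delta=n-|F_i|$. A set of more than $a$ points lies in at most one $F_i$. Given at most $r-1$ such sets, some $F_i$ contains none of them, and then $V\setminus F_i$ meets them all.
\end{proof}

The last example shows that the coefficient in Theorem \ref{thm:rr} must be $\Omega(r/\log r)$.

\begin{example}\label{ex:log}
Let $s\geq 1$ satisfy $s2^s\leq r$, and let $a=2^{r-s}$. Put $b$ points in the cell $0\cdots0$ and one point in every other cell of $\{0,1\}^r$. This system is $(r,a)$-intersecting and has $\Delta=n-2^{s-1}a$.
\end{example}

\begin{proof}
We have $|F_i|=2^{r-1}=2^{s-1}a$ and $\Delta=n-|F_i|$. Take any family of disjoint sets of more than $a$ points. Fewer than $2^s$ of them fit in $\bigcup_i F_i$, and each lies in fewer than $s$ of the $F_i$. So again some $F_i$ contains none of them.
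\end{proof}

\section{Main results in the dual language}\label{sec:main}

Throughout this section $\cS$ is a $(k,a)$-intersecting $r$-system on $n$ points. By Observation \ref{obs:dual}, the following statements imply Theorems \ref{thm:22}--\ref{thm:all}, in that order.

\begin{theorem}\label{dual:22}
If $r=k=2$ and $n>6a$, then $\Delta(\cS)\geq n-2a$.
\end{theorem}

\begin{theorem}\label{dual:32}
If $r=3$, $k=2$, and $n\geq 2304a$, then $\Delta(\cS)\geq \frac n2-\frac23a$.
\end{theorem}

\begin{theorem}\label{dual:rr}
If $r=k\geq 3$ and $n>2^ra$, then $\Delta(\cS)\geq n-(r-1)a$.
\end{theorem}

\begin{theorem}\label{dual:rr-1}
If $r=k+1\geq 4$ and $n\geq r2^{r-1}a$, then $\Delta(\cS)\geq \frac{r-1}{r}n-\frac{r-1}{2}a$.
\end{theorem}

\begin{theorem}\label{dual:all}
If $r,k\geq 2$ and $n\geq \max\{k,(3r)^{r+1}a\}$, then $\Delta(\cS)\geq \mc_r(K_n^k)-(3r)^ra$.
\end{theorem}

\subsection{General lemmas}

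\begin{lemma}[Merging]\label{lem:merge}
Let $q$ be a positive integer and let $m>\frac{2n}{q+1}$. If $\Delta(\cS)<m$, then there is a $(k,a)$-intersecting $r$-system $\cS'$ on the same points with $\Delta(\cS')<m$ and exactly $q$ classes of each color.
\end{lemma}

\begin{proof}
While some color has more than $q$ classes, replace its two smallest classes by their union, which has at most $\frac{2n}{q+1}<m$ points. Enlarging classes keeps the system $(k,a)$-intersecting. Finally, add empty classes if necessary.
\end{proof}

Thus a counterexample to a bound greater than $2n/3$ may be assumed to have two classes of each color, and a counterexample to a bound greater than $2n/5$ may be assumed to have four.

\begin{lemma}\label{lem:overlap}
Let $2\leq k\leq r$, and suppose that each color has two classes, both of size greater than $(k-1)a$. Let $X$ be a heavy cell, and let $F_i$ be the class of color $i$ disjoint from $X$. Then any $r-k+2$ of $F_1,\dots,F_r$ have at most $a$ points in common.
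\end{lemma}

\begin{proof}
Suppose, say, that $F_{k-1}\cap\dots\cap F_r$ contains a set of $a+1$ points. Start a list with this set and consider $i=1,\dots,k-2$ in turn. If $F_i$ contains no listed set, then each of the at most $i$ listed sets has at most $a$ points in $F_i$. So more than $(k-1)a-ia\geq a$ points of $F_i$ are unused, and we add a set of $a+1$ of them to the list.

At the end, $X$ and the listed sets are at most $k$ disjoint sets of more than $a$ points. For every $i$, the class $F_i$ misses $X$ and the class $V\setminus F_i$ misses a listed set, a contradiction.
\end{proof}

\subsection{Theorem \ref{dual:22} and Theorem \ref{dual:32}}

\begin{proof}[Proof of Theorem \ref{dual:22}]
Suppose not. Since $n-2a>2n/3$, we may assume by Lemma \ref{lem:merge} that each color has two classes. Each class is then the complement of another, so it has more than $2a$ points. By \eqref{eq:agree}, one of the cells $00,11$ is light, and so is one of $01,10$. These two light cells make up a class with at most $2a$ points, a contradiction.
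\end{proof}

\begin{proof}[Proof of Theorem \ref{dual:32}]
Suppose not. Since $\frac n2-\frac23a>2n/5$, we may assume that each color has four classes. Label them so that $000$ is a largest cell. It has at least $n/64\geq 36a$ points and is heavy.

The classes labeled $0$ in colors $2$ and $3$ both contain this cell, and each has fewer than $n/2$ points. So more than $36a$ points lie outside both. These points occupy at most $4\cdot3\cdot3=36$ cells, one of which must be heavy. By \eqref{eq:agree} that cell agrees with $000$ somewhere, so it has the form $0{*}{*}$, where each $*$ is a nonzero label. In the same way there are heavy cells ${*}0{*}$ and ${*}{*}0$. By \eqref{eq:agree} again, any two of these three agree in the coordinate where both have a $*$. After relabeling, the four cells
\[
000,\quad 011,\quad 101,\quad 110
\]
are therefore heavy.

Each of the six classes labeled $0$ or $1$ contains two of these four cells, and two such classes of different colors together contain three. For a point $v$, let $c(v)$ count the classes among these six which contain $v$, and let $u(v)$ count the cells among these four which share no class with $v$. If $c(v)=0,1,2$, then $u(v)=4,2,1$ respectively, so always $c(v)+u(v)\geq 3$. As the system is $(2,a)$-intersecting, at most $a$ points share no class with a given heavy cell. Hence $\sum_v u(v)\leq 4a$ and $\sum_v c(v)\geq 3n-4a$. One of the six classes thus has at least $\frac n2-\frac23a$ points, a contradiction.
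\end{proof}

\subsection{Theorem \ref{dual:rr}}

\begin{proof}[Proof of Theorem \ref{dual:rr}]
Suppose not. Since $n>2^ra\geq 3(r-1)a$, the bound exceeds $2n/3$. So we may assume that each color has two classes, both of size greater than $(r-1)a$. One of the $2^r$ cells is heavy. Let $F_i$ be the class of color $i$ disjoint from it. Lemma \ref{lem:overlap} gives $|F_i\cap F_j|\leq a$ for $i\neq j$. With indices modulo $r$, put
\[
X_i=F_i\setminus\bigcup_{j\notin\{i,i+1\}}F_j .
\]
Then $|X_i|>(r-1)a-(r-2)a=a$. For $i\neq j$, a point of $X_i\cap X_j$ would force $j=i+1$ and $i=j+1$. As $r\geq 3$, the sets $X_1,\dots,X_r$ are therefore disjoint. But for every $i$, the class $F_i$ misses $X_{i+1}$ and the class $V\setminus F_i$ misses $X_i$, a contradiction.
\end{proof}

\subsection{Theorem \ref{dual:rr-1}}

The \emph{distance} between two words is the number of coordinates in which they differ.

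\begin{proof}[Proof of Theorem \ref{dual:rr-1}]
Suppose not. The bound is at least $\frac{3n}{4}-\frac{n}{16}>\frac{2n}{3}$, so we may assume that each color has two classes, both of size greater than $\frac nr+\frac{r-1}{2}a\geq 2^{r-1}a$. A class consists of $2^{r-1}$ cells, so every class contains a heavy cell. By Lemma \ref{lem:overlap}, where now $r-k+2=3$, any two heavy cells are at distance at most $2$.

We first show that, after relabeling, $e_1,\dots,e_r$ are all heavy. Binary words at pairwise distance at most $1$ number at most two and agree in some coordinate. Since every class contains a heavy cell, some two heavy cells are therefore at distance $2$, and we may take them to be $e_1$ and $e_2$. For each $i\geq 3$ choose a heavy cell with $1$ in coordinate $i$. It is within distance $2$ of both $e_1$ and $e_2$, so it is $e_i$ or $e_1+e_2+e_i$. For distinct $i,j\geq 3$ the words $e_i$ and $e_1+e_2+e_j$ are at distance $4$, so the same alternative holds for all $i$. If it is the second, swap the labels $0$ and $1$ in colors $1$ and $2$. This exchanges $e_1$ with $e_2$ and turns $e_1+e_2+e_i$ into $e_i$.

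Now let $F_i$ be class $1$ of color $i$. For $i\neq j$, consider the $r-1$ disjoint sets $F_i\cap F_j$ and $e_\ell$, $\ell\notin\{i,j\}$. Each $F_h$ contains exactly one of them and is disjoint from one of the $r-2\geq 2$ cells $e_\ell$. So neither $F_h$ nor $V\setminus F_h$ meets them all. As the cells are heavy, it follows that $|F_i\cap F_j|\leq a$. Therefore
\[
n\geq \sum_i|F_i|-\sum_{i<j}|F_i\cap F_j|>r\left(\frac nr+\frac{r-1}{2}a\right)-\binom r2a=n,
\]
a contradiction.
\end{proof}

This completes the proof of the theorem of Bal and DeBiasio.

\subsection{Theorem \ref{dual:all}}

\begin{proof}[Proof of Theorem \ref{dual:all}]
Put $M=\mc_r(K_n^k)$ and $d=(3r)^r$, and suppose that $\Delta(\cS)<M-da$. In any coloring of $K_n^k$ the $r$ components through a vertex cover all vertices, so $M\geq n/r$. Hence $M-da\geq\frac{2n}{3r}>\frac{2n}{3r+1}$, and we may assume that each color has $3r$ classes. There are then $d$ cells, and the light ones hold at most $da<n$ points in total. Move all these points into one heavy cell. Every class still has fewer than $M$ points, and by \eqref{eq:agree} any $k$ points now lie in a common class. Color each $k$-subset of $V$ with the color of such a class. In this coloring of $K_n^k$ every monochromatic component lies inside a class, contradicting the definition of $M$.
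\end{proof}

\section{Conclusion}

Let $d_{r,k}$ be the infimum of those $d$ for which $\mc_r(G)\geq\mc_r(K_n^k)-d\,\alpha_k(G)$ holds whenever $\alpha_k(G)/n$ is small enough. Theorem \ref{thm:all} shows that $d_{r,k}$ is always finite, but the request in \cite[Problem 1.2]{BD} for optimal constants remains open in general. For $r=k\geq 3$, Theorem \ref{thm:rr} and Example \ref{ex:log} give $\Omega(r/\log r)\leq d_{r,r}\leq r-1$.

\begin{problem}
Determine the order of growth of $d_{r,r}$.
\end{problem}

The coefficient $(3r)^r$ in Theorem \ref{thm:all} comes from moving every light cell. The other four proofs lose much less, which suggests the following question.

\begin{problem}
Is $d_{r,k}$ bounded by a polynomial in $r$?
\end{problem}

\end{document}
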